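# Face Consistency and Identifiable Preference Types: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner offers menus to a subject in order to learn which class of preferences, or "type", she belongs to, and nothing more. Kumar (2026) proved that a set of edges of the permutohedron is the set of distinctions made by some menu-choice experiment exactly when it is face consistent, and constructed the unique irreducible experiment making those distinctions. We give a short, self-contained proof of this theorem. The experiments identifying any given edge set are those lying between two explicit families of menus, and face consistency says that the lower family is contained in the upper one. Sufficiency, necessity and uniqueness all follow from this description.

## 1. Introduction

Suppose a planner needs one particular fact about how a subject ranks finitely many alternatives, and wishes to learn nothing beyond it. The planner can offer several menus and record the subject's favorite in each. Which facts can be learned in this way, and which menus must be offered?

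Kumar (2026) answers both questions on the permutohedron, the graph joining rankings that differ by one adjacent swap. A set of edges is *identifiable* if some collection of menus separates the endpoints of these edges and of no others. Kumar's main theorem says that identifiability is equivalent to *face consistency*, a condition on the squares and hexagons of the graph. It also gives the unique irreducible identifying experiment in terms of *primitive* hexagons. We reprove the whole theorem, including that formula.

Our proof begins by describing all identifying experiments, without reference to faces. Each edge has a label $(p,A)$, where $p$ is the swapped pair and $A$ consists of that pair and everything ranked below it. Fix a target set of edges. Call $A$ *basic* if, for some pair $p$, it is inclusion-minimal among the sets occurring with $p$ in the labels of target edges. Call a menu *safe* if it separates target edges only. An experiment then identifies the target exactly when

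$$\{\text{basic menus}\}\subseteq\text{experiment}\subseteq\{\text{safe menus}\}.$$

This holds for every target, and its proof takes a few lines. Two short lemmas connect it to faces. The first handles squares and the local hexagon condition together, by gluing the swapped pair into one symbol and sorting. The second compares primitive hexagons with basic menus.

The original proof establishes a monotonicity property by two separate iterative constructions. It uses an induction on the position of an edge to show that the proposed experiment separates every target edge, and it treats necessity by a further argument. It also uses shortest paths to pass from edges to types, which is needed because redundancy is defined through types. Here one sort replaces the two constructions. The induction disappears, since every target edge lies above a minimal one. The passage from edges to types needs no paths, and the three conclusions of the theorem are read off from the same pair of inclusions.

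### 1.1 Related literature

The closest work is Kumar (2026), to which the theorem, its corollary and the notion of face consistency are due. Several ingredients below have counterparts there. Observation 2.1 and the harder direction of Lemma A.1 are lemmas in that paper. Lemma A.2(b) adapts Kumar's argument that a primitive hexagon forces its menu, and the descent from an active hexagon to a primitive one is also used there. Our contribution is the simpler route through Proposition 2.1 and the shorter proofs. We use no result from that paper, or any other, without proof.

Azrieli, Chambers and Healy (2021) show that the identifiable type spaces are those that can be elicited with acts. They were the first to prove uniqueness of the irreducible experiment, by means of an anti-exchange closure operator. As we recall it, their analysis also compares menus one pair of alternatives at a time, and we claim no novelty for Observation 2.2, which does so. Healy and Leo (2022) attach to each edge of the permutohedron the menus that separate it, and use this to find smallest experiments when additional distinctions are allowed.

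The partitions induced by experiments also appear in Morton et al. (2006, 2009), as the rank tests of Minkowski sums of simplices. Those papers label edges by conditional independence statements, which are equivalent to our labels, and contain Observation 2.1 in that language. They also follow a fixed pair through successive squares and hexagons, in the spirit of Lemma A.1. Bastidas et al. (2026) consider *saturated* hypergraphs, the inclusion-maximal ones whose Minkowski sum has a given normal fan. For an identifiable edge set, these correspond to our family of safe menus.

### 1.2 Organization of the paper

Section 2 sets up the model and describes all identifying experiments. Section 3 gives examples. Section 4 states the theorem, and Section 5 restates it for type spaces. All proofs are in the Appendix.

## 2. The Model

Let $X$ be a set of $n\ge 3$ alternatives. A *preference* is a linear order on $X$, written as a word from best to worst. A *type space* is a partition of the set of preferences, and its cells are *types*.

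A *menu* is a subset of $X$ with at least two elements, and an *experiment* $\mathcal M$ is a possibly empty set of menus. A preference *chooses* its best element from each menu. The type space $\mathcal R_{\mathcal M}$ groups together the preferences that make the same choice from every menu of $\mathcal M$. A menu $M\in\mathcal M$ is *redundant* if $\mathcal R_{\mathcal M\setminus\{M\}}=\mathcal R_{\mathcal M}$, and $\mathcal M$ is *irreducible* if none of its menus is redundant.

The *permutohedron* has the preferences as vertices. Its edges are the pairs $\{uxyv,\,uyxv\}$, where $x,y$ are alternatives and $u,v$ are possibly empty words. We write such an edge as
$$e=u[xy]v,$$
with $[xy]=[yx]$, and we let $\mathcal E$ be the set of all edges. A menu *distinguishes* an edge if the two endpoints choose differently from it. Let $\mathcal E_{\mathcal M}$ be the set of edges distinguished by at least one menu of $\mathcal M$.

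**Definition 2.1.** An experiment $\mathcal M$ *identifies* $\widehat{\mathcal E}\subseteq\mathcal E$ if $\mathcal E_{\mathcal M}=\widehat{\mathcal E}$. The set $\widehat{\mathcal E}$ is *identifiable* if some experiment identifies it.

### 2.1 Preliminary observations

For $e=u[xy]v$, put $\lambda(e)=\{x,y\}$, and let $A(e)$ consist of $x$, $y$ and the letters of $v$. The *label* of $e$ is $(\lambda(e),A(e))$. Every $(p,A)$ with $|p|=2$ and $p\subseteq A\subseteq X$ is the label of some edge.

**Observation 2.1.** *A menu $M$ distinguishes an edge $e$ if and only if $\lambda(e)\subseteq M\subseteq A(e)$.*

**Observation 2.2.** *For experiments $\mathcal M$ and $\mathcal N$, we have $\mathcal E_{\mathcal M}=\mathcal E_{\mathcal N}$ if and only if $\mathcal R_{\mathcal M}=\mathcal R_{\mathcal N}$.*

**Definition 2.2.** Fix $\widehat{\mathcal E}\subseteq\mathcal E$. A label is *present* if some edge of $\widehat{\mathcal E}$ carries it. A present label $(p,A)$ is *minimal* if no label $(p,B)$ with $B\subsetneq A$ is present. The families of *basic* and *safe* menus are, respectively,
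$$
\begin{aligned}
\mathcal B&=\{A:\ (p,A)\text{ is minimal for some pair }p\},\\
\mathcal S&=\{M:\ M\text{ is a menu that distinguishes no edge outside }\widehat{\mathcal E}\}.
\end{aligned}
$$

**Proposition 2.1.** *Let $\widehat{\mathcal E}$ be any set of edges. An experiment $\mathcal M$ identifies $\widehat{\mathcal E}$ if and only if $\mathcal B\subseteq\mathcal M\subseteq\mathcal S$.*

These three statements are proved in Appendix A.1.

## 3. Examples Illustrating the Main Result

By Proposition 2.1, an edge set is identifiable exactly when its basic menus are safe. We try this test on two examples from Kumar (2026) and on small variations of them.

### 3.1 Three alternatives

Let $X=\{x,y,z\}$, and let $\widehat{\mathcal E}$ contain every edge except $x[yz]$. The basic menus are $\{x,y\}$, $\{x,z\}$ and $X$, the last because the label $(\{y,z\},X)$ is minimal. These are also exactly the safe menus, so they form the only identifying experiment.

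If the missing edge is restored, the basic menus become the three pairs and every menu is safe. There are now two identifying experiments, one with $X$ and one without. Only the latter is irreducible.

### 3.2 Four alternatives

Let $X=\{w,x,y,z\}$. Take all edges that swap one of the pairs $\{w,x\}$, $\{w,y\}$, $\{x,z\}$, $\{y,z\}$, together with $[xy]wz$ and $[xy]zw$. The label $(\{x,y\},X)$ is minimal, so $X$ is basic. But $X$ distinguishes the omitted edge $[wz]xy$, so it is not safe. This edge set is therefore not identifiable.

Adding $[wz]xy$ and $[wz]yx$ makes $X$ safe. The enlarged set is identified by $X$ together with the four pairs.

## 4. The Main Result

We first write the faces of the permutohedron in our notation.

A *square* is the four-cycle produced by two adjacent swaps in disjoint positions. Thus two edges are opposite in a square exactly when one is obtained from the other, say $u[xy]v$, by exchanging two consecutive letters of $u$ or two consecutive letters of $v$.

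A *hexagon* $H$ is the six-cycle produced by permuting three consecutively ranked alternatives, with a word $u$ fixed above them and a word $v$ fixed below. These three alternatives form its *changing triple* $C(H)$. Its *associated set* $A(H)$ consists of $C(H)$ and the letters of $v$. Every $(C,A)$ with $|C|=3$ and $C\subseteq A\subseteq X$ arises from some hexagon. For each $z\in C(H)$, with $C(H)\setminus\{z\}=\{x,y\}$, the hexagon has a *lower* edge and an opposite *higher* edge,
$$e=uz[xy]v\qquad\text{and}\qquad e^h=u[xy]zv.$$
Their labels are $(\{x,y\},A(H)\setminus\{z\})$ and $(\{x,y\},A(H))$, respectively.

The next two definitions are Kumar's. Fix $\widehat{\mathcal E}\subseteq\mathcal E$.

**Definition 4.1.** A hexagon is *active* if it has a lower edge $e\notin\widehat{\mathcal E}$ with $e^h\in\widehat{\mathcal E}$. An active hexagon $H$ is *primitive* if no active hexagon $H'$ has $C(H')=C(H)$ and $A(H')\subsetneq A(H)$.

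**Definition 4.2.** The set $\widehat{\mathcal E}$ is *face consistent* if it satisfies the following three conditions.

- **(S)** Whenever an edge of a square is in $\widehat{\mathcal E}$, so is the opposite edge.
- **(H1)** Whenever a lower edge $e$ of a hexagon is in $\widehat{\mathcal E}$, so is $e^h$.
- **(H2)** Whenever $H$ is primitive and $K$ is a hexagon with $A(K)=A(H)$, all higher edges of $K$ are in $\widehat{\mathcal E}$.

Condition (S) is called square consistency, and (H1) and (H2) together are called hexagon consistency. Kumar's candidate experiment is
$$
\mathcal M^*=\{p:\ \text{the label }(p,p)\text{ is present}\}\ \cup\ \{A(H):\ H\text{ is primitive}\}.
$$
The first family consists of the pairs that some edge of $\widehat{\mathcal E}$ swaps in the last two positions.

**Theorem 4.1** (Kumar, 2026). *A set $\widehat{\mathcal E}\subseteq\mathcal E$ is identifiable if and only if it is face consistent. In that case $\mathcal M^*$ identifies it, is contained in every identifying experiment, and is the only irreducible identifying experiment.*

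The proof is in Appendix A.2. It also shows that $\mathcal M^*=\mathcal B$ for every identifiable edge set, so the irreducible experiment can be found without examining any hexagon. Being contained in every identifying experiment, $\mathcal M^*$ minimizes any cost that does not fall when menus are added.

## 5. A Characterization of Identifiable Type Spaces

An experiment $\mathcal M$ *identifies* a type space $T$ if $\mathcal R_{\mathcal M}=T$. The *boundary* $\partial T$ is the set of edges joining different types. We call $T$ *connected* if each of its types induces a connected subgraph of the permutohedron.

**Corollary 5.1** (Kumar, 2026). *Some experiment identifies a type space $T$ if and only if $T$ is connected and $\partial T$ is face consistent. Exactly one irreducible experiment then identifies $T$.*

The proof is in Appendix A.3.

## A. Appendix

### A.1 Proofs of Observations 2.1 and 2.2 and Proposition 2.1

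*Proof of Observation 2.1.* The endpoints of $e=u[xy]v$ disagree only about $x$ and $y$. So their choices from $M$ differ exactly when one chooses $x$ and the other chooses $y$. This happens exactly when $M$ contains $x$ and $y$ and no letter of $u$. ∎

*Proof of Observation 2.2.* By definition $\mathcal E_{\mathcal M}=\partial\mathcal R_{\mathcal M}$, which gives the "if" part. Conversely, let $\mathcal E_{\mathcal M}=\mathcal E_{\mathcal N}$, and suppose two preferences choose $x$ and $y\ne x$ from some $M\in\mathcal M$. An edge labelled $(\{x,y\},M)$ is distinguished by $M$, and hence by some $N\in\mathcal N$. Then $\{x,y\}\subseteq N\subseteq M$, so the two preferences also choose $x$ and $y$ from $N$. The same argument applies with $\mathcal M$ and $\mathcal N$ interchanged. ∎

*Proof of Proposition 2.1.* By definition, $\mathcal E_{\mathcal M}\subseteq\widehat{\mathcal E}$ if and only if $\mathcal M\subseteq\mathcal S$. Assume this holds. We show that $\widehat{\mathcal E}\subseteq\mathcal E_{\mathcal M}$ if and only if $\mathcal B\subseteq\mathcal M$.

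Let $\mathcal B\subseteq\mathcal M$ and $e\in\widehat{\mathcal E}$. By finiteness there is a minimal label $(\lambda(e),A)$ with $A\subseteq A(e)$. The menu $A$ belongs to $\mathcal M$ and distinguishes $e$.

Conversely, let $\widehat{\mathcal E}\subseteq\mathcal E_{\mathcal M}$ and let $(p,A)$ be minimal. Some $M\in\mathcal M$ distinguishes an edge with this label, so $p\subseteq M\subseteq A$. Since $M$ is safe and distinguishes the edges labelled $(p,M)$, that label is present. Minimality gives $A=M\in\mathcal M$. ∎

### A.2 Proof of Theorem 4.1

One ordering of a finite set can be *sorted* into another by repeatedly exchanging two consecutive symbols that the target orders the other way. Each exchange removes one disagreement and creates none. So the process reaches the target, and it reverses only pairs on which the two original orderings disagree.

Call $\widehat{\mathcal E}$ *monotone* if $e\in\widehat{\mathcal E}$, $\lambda(f)=\lambda(e)$ and $A(f)\supseteq A(e)$ together imply $f\in\widehat{\mathcal E}$.

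**Lemma A.1.** *The set $\widehat{\mathcal E}$ satisfies (S) and (H1) if and only if it is monotone.*

*Proof.* Opposite edges of a square have the same label. Passing from a lower edge to the opposite higher edge keeps the pair and enlarges the set. So monotonicity implies (S) and (H1).

Conversely, assume (S) and (H1). Let $e\in\widehat{\mathcal E}$, $\lambda(f)=\lambda(e)=\{x,y\}$ and $A(f)\supseteq A(e)$. Treat the block $[xy]$ as one symbol, so that $e$ and $f$ are orderings of the same $n-1$ symbols, and sort $e$ into $f$. Every letter below the block in $e$ is below it in $f$, so the block never moves down. Each step therefore either exchanges two ordinary letters, which crosses a square, or moves the block up, which passes from a lower edge to the opposite higher edge. Both kinds of step stay in $\widehat{\mathcal E}$, so $f\in\widehat{\mathcal E}$. ∎

**Lemma A.2.** *Let $\widehat{\mathcal E}$ be monotone. Then:*

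*(a) (H2) holds if and only if $\mathcal M^*\subseteq\mathcal S$;*

*(b) $\mathcal M^*\subseteq\mathcal B$;*

*(c) if $\mathcal M^*\subseteq\mathcal S$, then $\mathcal M^*=\mathcal B$.*

*Proof.* By monotonicity, an edge lies in $\widehat{\mathcal E}$ exactly when its label is present. Hence a hexagon with changing triple $C$ and associated set $A$ is active exactly when, for some $z\in C$ and $p=C\setminus\{z\}$,
$$(p,A)\text{ is present and }(p,A\setminus\{z\})\text{ is not.}\tag{1}$$
By monotonicity and Observation 2.1,
$$M\text{ is safe}\iff (p,M)\text{ is present for every pair }p\subseteq M.\tag{2}$$
A present label $(p,p)$ is minimal, and $p$ is then safe by (2). So $\mathcal M^*$ and $\mathcal B$ have the same two-element menus, all of them safe. It remains to consider larger menus.

(a) Let $|A|\ge3$. The higher edges of the hexagons with associated set $A$ carry exactly the labels $(p,A)$, where $p$ ranges over the pairs in $A$. By (2), condition (H2) therefore says that $A(H)$ is safe for every primitive $H$.

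(b) Let $H$ be primitive, put $A=A(H)$, and take $z$ and $p$ as in (1). Suppose $(p,B)$ is present with $B\subseteq A$. By (1) and monotonicity, $(p,B\setminus\{z\})$ is not present. Thus $z\in B$, and a hexagon with triple $C(H)$ and associated set $B$ is active. Primitivity gives $B=A$, so $(p,A)$ is minimal.

(c) Let $(p,A)$ be minimal with $|A|\ge3$, and pick any $z\in A\setminus p$. By minimality (1) holds, so a hexagon with triple $p\cup\{z\}$ and associated set $A$ is active. Among the active hexagons with this triple and with associated set inside $A$, choose $H$ with $|A(H)|$ smallest. Then $H$ is primitive, so $A(H)\in\mathcal M^*\subseteq\mathcal S$. By (2) the label $(p,A(H))$ is present, and minimality gives $A=A(H)\in\mathcal M^*$. Hence $\mathcal B\subseteq\mathcal M^*$, and (b) gives equality. ∎

We now prove the theorem.

**Sufficiency.** Let $\widehat{\mathcal E}$ be face consistent. It is monotone by Lemma A.1, so Lemma A.2(a) and (c) give $\mathcal B=\mathcal M^*\subseteq\mathcal S$. By Proposition 2.1, $\mathcal M^*$ identifies $\widehat{\mathcal E}$.

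**Necessity.** Let $\widehat{\mathcal E}$ be identifiable. It is monotone by Observation 2.1, so (S) and (H1) hold by Lemma A.1. Lemma A.2(b) and Proposition 2.1 give $\mathcal M^*\subseteq\mathcal B\subseteq\mathcal S$. So (H2) holds by Lemma A.2(a).

**Uniqueness.** Let $\widehat{\mathcal E}$ be identifiable. We have just seen that $\mathcal B=\mathcal M^*$, so the identifying experiments are the $\mathcal M$ with $\mathcal M^*\subseteq\mathcal M\subseteq\mathcal S$. By Observation 2.2, a menu $M$ of such an experiment is redundant exactly when $\mathcal M\setminus\{M\}$ still identifies $\widehat{\mathcal E}$, that is, exactly when $M\notin\mathcal M^*$. So $\mathcal M$ is irreducible if and only if $\mathcal M=\mathcal M^*$. ∎

### A.3 Proof of Corollary 5.1

Take two preferences in the same type of $\mathcal R_{\mathcal M}$ and sort one into the other. In each menu of $\mathcal M$, both rank their common choice above every other element, so these comparisons are never reversed. The sort thus stays inside the type, and $\mathcal R_{\mathcal M}$ is connected.

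A connected type space is determined by its boundary, since its types are the components left when the boundary is deleted. As $\partial\mathcal R_{\mathcal M}=\mathcal E_{\mathcal M}$, it follows that $\mathcal M$ identifies $T$ if and only if $T$ is connected and $\mathcal M$ identifies $\partial T$. Theorem 4.1, applied to $\partial T$, gives both assertions. ∎
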